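\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\qmax}{q_{\max}}
\newcommand{\bs}{\beta_{\rm s}}
\newcommand{\bc}{\beta_{\rm c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{Stable trapping, ultracold asymptotics and strong cosmic censorship for black holes immersed in a Chaplygin-like dark fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong cosmic censorship for black holes in a Chaplygin-like dark fluid when the metric and the fluid are perturbed together. Test-scalar calculations have found a strip of potential violation along the entire extremal boundary. Describing the fluid by a two-form Lagrangian, we prove that the coupled system behaves in opposite ways at the two ends of this boundary. At small cosmological scale the fluid has a stable light ring, which supports quasinormal modes with exponentially small damping. For $M^2\sqrt B\le0.014$ the ratio $\beta$ of the spectral gap to the Cauchy-horizon surface gravity lies below the Christodoulou threshold $1/2$ for every black hole, and it vanishes wherever the test scalar signals a violation. Near the ultracold point we obtain the limit of $\beta$ in closed form, for the scalar and for the coupled system, with all multipoles and overtones under control. Potential violation then occupies the fraction $11/27$ of the interval between the extremal and Nariai boundaries, and the coupled ratio is unbounded. The same ultracold law holds for Reissner--Nordstr\"om--de Sitter black holes.
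\end{abstract}

\maketitle

\section{Introduction}

Strong cosmic censorship (SCC) asserts that generic perturbations make a Cauchy horizon too singular to cross. With a positive cosmological constant, the blueshift at that horizon competes with exponential decay in the exterior. The linear outcome is measured by
\begin{equation}
\beta=\frac{1}{\kappa_-}\inf_{\omega\ne0}\{-\Im\omega\},
\label{beta}
\end{equation}
where $\kappa_-$ is the inner surface gravity and $\omega$ runs over the quasinormal modes (QNMs) of all multipoles. A value $\beta>1/2$ signals a potential violation of Christodoulou's formulation \cite{HV,Cardoso}.

For near-extremal Reissner--Nordstr\"om--de Sitter (RNdS) black holes, Cardoso \emph{et al.} found $\beta>1/2$ numerically, from a competition of photon-sphere (PS), de Sitter (dS) and near-extremal (NE) modes \cite{Cardoso}. Dias, Reall and Santos extended the criterion to gravitoelectromagnetic perturbations and found, numerically and by WKB methods, an even stronger violation \cite{DRS}. Hintz located rigorously all scalar modes of size $O(\kappa_-)$ \cite{Hintz}. His analysis excludes the ultracold point, where three horizons merge, and leaves as a conjecture that these modes are the least damped.

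A Chaplygin-like dark fluid (CDF) produces both a de Sitter exterior and a Cauchy horizon \cite{Li,Fontana}. Yan, Zhang, Li and Yue computed $\beta$ for a massless test scalar on this background \cite{Yan}. They found a narrow strip with $\beta>1/2$ along the whole extremal boundary, and attributed its lower edge to dS, PS and again dS modes as the cosmological scale grows. They left two problems open: coupled metric--fluid perturbations and the ultracold limit. The later extension to a modified fluid \cite{Zhang} is also a numerical study of a test scalar.

We address both problems analytically. Theorem~\ref{T1} shows that coupled perturbations remove the strip for $M^2\sqrt B\le0.014$, a range that contains the whole first dS segment of Ref.~\cite{Yan}. The cause is stable trapping of fluid waves, which the test scalar does not feel. Theorem~\ref{T2} determines $\beta$ near the ultracold point, uniformly from the extremal to the Nariai boundary.

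Several ingredients are known. We use the master equations of Moreno and Sarbach \cite{MS,Chaverra}. Stable photon orbits occur in other nonlinear electrodynamics \cite{Habibina}, and stable trapping is known to give slow decay \cite{Keir} and, in anti-de Sitter space, infinite energy at a Cauchy horizon \cite{Kehle}. Our proofs adapt the quasimode argument of Refs.~\cite{TZ,Gannot} and the barrier-top analysis of Refs.~\cite{Sj,SBZ} to coupled channels and merging horizons.

Sections~\ref{geo} and \ref{pert} describe the background and its perturbations. Section~\ref{trap} treats stable trapping, Sec.~\ref{ultra} the ultracold limit, and Sec.~\ref{concl} concludes. The spectral estimates are proved in the appendices. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\section{Black holes immersed in a Chaplygin-like dark fluid}
\label{geo}

The metric is $-f\dd t^2+\dd r^2/f+r^2\dd\Omega^2$, with \cite{Li}
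\begin{equation}
f=1-\frac{2M}{r}-\frac{q}{3r}(\coth X-X),\quad \sinh X=\frac{q}{\sqrt B\,r^3},
\label{lapse}
\end{equation}
and $q,B>0$. The source has density $\rho=(q/r^3)\coth X$ and pressures $p_r=-\rho$ and $p_t=\rho/2-3B/(2\rho)$. The Einstein equations read
\begin{equation}
(rf)'=1-r^2\rho,\qquad (r^2f')'=2r^2p_t .
\label{Ein}
\end{equation}
We assume three simple horizons $r_-<r_+<r_c$, with surface gravities $\kappa_i=|f'(r_i)|/2$. Define
\begin{gather}
\chi=\frac{Br^6}{q^2},\qquad z=(q^2\sqrt B)^{-1/3},\qquad r=qz\chi^{1/6},\\
g=2r^2(\rho+p_t)=\frac{3q}{r}\tanh X,\\
c_\perp^2=\frac{\dd p_t}{\dd\rho}=1-\frac{p_t}{\rho}=\frac{1+4\chi}{2(1+\chi)} .
\label{speed}
\end{gather}
Let $r_\times$ be the radius at which $\chi=1/2$. There $p_t$ turns negative, $c_\perp$ passes through $1$, and $r^2\rho$ has its only minimum. Hence $(rf)'$ is positive on a single interval, which contains $r_+$ and $r_\times$ and lies inside $(r_-,r_c)$.

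The configurations with a degenerate horizon $r_d$ are \cite{Yan}
\begin{equation}
r_d=\frac{6M}{2+X_du_d},\quad q=r_du_d,\quad \sqrt B=\frac{1}{r_d^2\cosh X_d},
\label{bdry}
\end{equation}
where $u_d=\tanh X_d$. The extremal boundary $\qmax(B)$ has $X_d>X_\star=\operatorname{arctanh}\sqrt{2/3}$, and the Nariai boundary $q_{\rm N}(B)$ has $X_d<X_\star$. They meet at the ultracold point $(r_\star,q_\star,B_\star)$, where $f=f'=f''=0$ and $f'''=-4/r_\star^3$. Differentiating Eq.~\eqref{bdry} gives
\begin{equation}
\frac{\dd\ln\sqrt B}{\dd X_d}=\frac{X_d(2-3u_d^2)}{2+X_du_d},\qquad
\frac{\dd\ln q}{\dd\ln\sqrt B}=\frac1{X_du_d}.
\label{dbdry}
\end{equation}

\section{Coupled perturbations and the SCC criterion}
\label{pert}

The background equation of state does not fix the dynamics of an anisotropic source \cite{Zhang}. We supply it through the standard magnetic construction \cite{Bronnikov}, with Lagrangian $R/4-\mathcal L$ and
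\begin{equation}
\mathcal L=\tfrac12\sqrt{B+(2\mathcal F)^{3/2}},\qquad \mathcal F=\tfrac14F_{ab}F^{ab},
\label{Lag}
\end{equation}
where $F$ is a closed two-form of the dark sector. Taking $F$ equal to $q^{2/3}$ times the area form of the unit sphere reproduces Eq.~\eqref{lapse}, with $\rho=2\mathcal L$. Thus $B$ is a coupling and $q$ an integration constant.

Put $L=\ell(\ell+1)$, $\mu=L-2$ and $\dd r_*=\dd r/f$. All perturbations considered here obey
\begin{equation}
\partial_{r_*}^2\psi+(\omega^2-fU)\psi=0 .
\label{master}
\end{equation}
A QNM is a nonzero solution for which $e^{i\omega r_*}\psi$ is analytic in $r$ at $r_+$ and $e^{-i\omega r_*}\psi$ is analytic at $r_c$. The massless test scalar has $U=L/r^2+f'/r$.

For the coupled system we quote Refs.~\cite{MS,Chaverra}, whose equations hold for any $\mathcal L(\mathcal F)$ with $\mathcal L_{\mathcal F}>0$. For $\ell\ge2$ the polar ($+$) and axial ($-$) sectors each have two gauge-invariant amplitudes, and
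\begin{equation}
U^\pm=\diag\left(\frac{(f\Theta_1')'}{\Theta_1},\frac{(f\Theta_2')'}{\Theta_2}\right)+\frac{S^\pm}{r^2},
\label{U}
\end{equation}
with $\Theta_1=r^{\pm1}$ and $\Theta_2=(r^2g)^{\pm1/2}$. The symmetric matrices $S^\pm$ have entries
\begin{gather}
S^-_{11}=\mu,\qquad S^-_{12}=-\sqrt{\mu g},\qquad S^-_{22}=L+g,\\
S^+_{11}=\frac{\mu\Upsilon}{D},\qquad S^+_{12}=-\sqrt{\mu g}\,\frac{\Upsilon+2fc_\perp^2}{D},\\
S^+_{22}=c_\perp^2L+g\,\frac{\Upsilon+4fc_\perp^2}{D},
\end{gather}
where
\begin{equation}
D=L-2f+rf',\quad \Upsilon=L-2f-rf'+\frac{2f(\mu+g)}{D}.
\end{equation}
For $\ell=1$ only the second amplitude propagates, with potential $U^\pm_{22}$. There is no dynamical monopole. We write $\bs$ and $\bc$ for the ratio \eqref{beta} of the scalar and of the coupled system, and use the threshold $1/2$ for both, as in Refs.~\cite{DRS,Yan}.

The stability argument of Ref.~\cite{MS} applies on $r_+<r<r_c$. There $0<f<1$ and $c_\perp^2<2$. The function $r(D-\mu)$ is positive at $r_+$ and has derivative $g>0$, so $D>0$. Since $L-2f-rf'=\mu+1-f+r^2\rho>0$, we also have $D\Upsilon>2fg$. For $\ell\ge2$ it follows that
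\begin{equation}
\det S^+=\frac{\mu c_\perp^2}{D^2}\left(LD\Upsilon-4gf^2c_\perp^2\right)>0,
\end{equation}
while $\det S^-=\mu L>0$. The first term of Eq.~\eqref{U} combines with $-\partial_{r_*}^2$ into a nonnegative operator. Hence there are no growing modes and $\bc\ge0$. In the same way $\bs\ge0$.

An upper bound comes from $W_{\rm g}=f/r^2$. By Eq.~\eqref{Ein}, $(r^4W_{\rm g}')'=g-2$ is decreasing, so $W_{\rm g}$ has a single exterior critical point, a nondegenerate maximum (see also Ref.~\cite{Zhang}). The Lyapunov exponent of this photon sphere satisfies $\lambda_{\rm ph}^2=f(2-g)/(2r^2)$. Lemma~\ref{Ltop} in Appendix~\ref{appB}, applied to the scalar and to the axial sector as $\ell\to\infty$, gives the familiar eikonal bound
\begin{equation}
\bs,\ \bc\le\frac{\lambda_{\rm ph}}{2\kappa_-}.
\label{PS}
\end{equation}

\section{Stable trapping and restoration of SCC}
\label{trap}

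At large $\ell$ the polar potential is
\begin{equation}
fU^+=L\diag(W_{\rm g},W_{\rm m})+O(\ell),\qquad W_{\rm m}=\frac{c_\perp^2f}{r^2}.
\label{eik}
\end{equation}
The second channel describes fluid waves, whose angular speed is $c_\perp$. From Eq.~\eqref{speed},
\begin{equation}
W_{\rm m}'=\frac{c_\perp^2}{r^3}(rf'-Gf),\quad G=\frac{2(1-2\chi)^2}{(1+\chi)(1+4\chi)}.
\label{Wm}
\end{equation}
At $r_\times$ the growth of $c_\perp^2$ exactly cancels the centrifugal falloff. If $r_\times$ lies well outside the photon sphere, $W_{\rm m}$ therefore develops a second barrier, with a well between the two.

\begin{theorem}\label{T1}
Consider a CDF black hole with three simple horizons.

(a) If $z\ge2$ and
\begin{equation}
6M/q\le1.014\,z+2.629,
\label{condA}
\end{equation}
then every sufficiently large $\ell$ has a polar QNM with $\Re\omega\ge c\ell$ and $0\le-\Im\omega\le e^{-c\ell}$. Hence $\bc=0$. These modes reach the Cauchy horizon with a nonzero singular part $|r-r_-|^{i\omega/\kappa_-}$.

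(b) If
\begin{equation}
6M/q\ge\tfrac32+\arcsinh(1.728\,z^3),
\label{condB}
\end{equation}
then $q\kappa_->0.12$, and both $\bs$ and $\bc$ are less than $1/2$.

(c) If $M^2\sqrt B\le0.014$, at least one of (a) and (b) applies. Thus $\bc<1/2$ for every $q<\qmax(B)$, and $\bc=0$ whenever $\bs\ge1/2$ or $q\kappa_-\le0.12$.
\end{theorem}

\begin{proof}
(a) Equation~\eqref{Ein} gives $rf'-Gf=1-r^2\rho-(1+G)f$. Inserting Eq.~\eqref{lapse}, we find that $W_{\rm m}'<0$ is equivalent to
\begin{equation}
\frac{6M}{q}<\frac{3G}{1+G}\,z\chi^{1/6}+X+\frac{2-G}{1+G}\coth X .
\label{well}
\end{equation}
Let $r_0<r_\times$ be the radius with $\chi=1/32$. There $G=50/33$, and the right-hand side equals
\begin{equation*}
\frac{150}{83}\,2^{-5/6}z+\arcsinh\sqrt{32}+\frac{16}{83}\sqrt{\frac{33}{32}},
\end{equation*}
which exceeds $1.014z+2.629$. Thus $W_{\rm m}'(r_0)<0$.

Next, $r_0^2\rho(r_0)<1.81/z<1$. This gives $(rf)'>0$ at $r_0$ and, together with $W_{\rm m}'(r_0)<0$, also $f(r_0)>0$. By Sec.~\ref{geo}, $r_+<r_0<r_\times<r_c$. On $[r_+,r_\times]$ the function $r^2f'$ starts positive and increases, because $p_t\ge0$. Since $G(r_\times)=0$, we obtain $W_{\rm m}'(r_\times)>0$.

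The minimum of $W_{\rm m}$ on $[r_0,r_\times]$ is therefore positive and lies below both endpoint values. On this interval $c_\perp\le1$, so $W_{\rm g}\ge W_{\rm m}$ and the gravitational channel offers no escape from the well. Appendix~\ref{appA} derives the stated modes from these two facts.

(b) Put $u=q/r$. At the photon sphere $3f=1-r^2\rho$, so
\begin{equation}
q^2\lambda_{\rm ph}^2=\frac{u^2}{3}(1-u\coth X)\left(1-\tfrac32u\tanh X\right),
\end{equation}
and both brackets are positive. The inequality $(1-a)(1-b)\le(1-\sqrt{ab})^2$ gives
\begin{equation}
q\lambda_{\rm ph}\le\frac{u}{\sqrt3}\left(1-\sqrt{\tfrac32}\,u\right)\le\frac1{6\sqrt2}<0.118 .
\end{equation}
At $r=5q/6$ we have $\sinh X=1.728z^3$, and Eq.~\eqref{condB} implies $f<0$. Hence $q/r_->6/5$, and
\begin{equation}
q\kappa_-=\frac{q}{2r_-}\left(\frac{q}{r_-}\coth X(r_-)-1\right)>0.12 .
\end{equation}
Equation~\eqref{PS} completes the proof of (b).

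(c) On the extremal branch $B$ decreases with $X_d$, by Eq.~\eqref{dbdry}, and $X_d=5.35$ gives $M^2\sqrt B>0.0142$. In the stated range we therefore have $X_d>5.35$. Then $q^2\sqrt B<\qmax^2\sqrt B<1/\cosh5.35$, so $z>4.72$. At $z=4.72$ the right-hand side of Eq.~\eqref{condA} exceeds $7.41$, while that of Eq.~\eqref{condB} is below $7.40$. Their slopes are $1.014$ and at most $3/z$, so the ordering persists for larger $z$. Every value of $6M/q$ thus satisfies one of the two conditions.
\end{proof}

The first dS segment of the scalar threshold ends near $M^2\sqrt B=0.0139$ \cite{Yan}, so Theorem~\ref{T1} removes the strip above all of it. The trapping also extends far from extremality. Condition \eqref{condA} holds whenever $q\ge208M^3\sqrt B$, which is almost the whole range of $q$ when $B$ is small.

Part (a) does not rely on the extra polarization of the two-form. In the polar sector the perturbed vector potential is tangent to the spheres \cite{Nomura}, so $\delta F$ is a Lie derivative of $F$. The trapped modes then also solve the linearized equations of a fluid of strings, $F=\dd\phi^1\wedge\dd\phi^2$, with the same Lagrangian.

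\section{Ultracold asymptotics and the SCC threshold}
\label{ultra}

\subsection{The limiting law}

Near $B_\star$ the three-horizon domain is the interval $q_{\rm N}<q<\qmax$. We label its points by $\xi,s\in(0,1)$, where
\begin{equation}
\xi=\frac{\qmax-q}{\qmax-q_{\rm N}}=\frac{s^2(3+s)}{4},
\end{equation}
and introduce the decreasing functions
\begin{align}
\beta_{\rm PS}(s)&=\frac1s\sqrt{\frac{1-s}{3}},\\
\beta_{\rm NE}(s)&=2\left[1+\frac{\sqrt3\,(1+s)}{\sqrt{(1-s)(3+s)}}\right]^{-1}.
\end{align}

\begin{theorem}\label{T2}
As $B\uparrow B_\star$ at fixed $M$, uniformly in $\xi\in(0,1)$,
\begin{gather}
\bs\longrightarrow\min\{\beta_{\rm PS},\beta_{\rm NE}\},\\
\min\{\bc,N\}\longrightarrow\min\{\beta_{\rm PS},N\}
\end{gather}
for every fixed $N>0$.
\end{theorem}

Now $\beta_{\rm PS}(2/3)=1/2$, while $\beta_{\rm NE}(2/3)=(5\sqrt{33}-11)/32>0.55$. The scalar and coupled thresholds therefore have the same limit,
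\begin{equation}
\xi_{\rm crit}=\frac{11}{27}.
\label{xicrit}
\end{equation}
More precisely, for each $\epsilon>0$ and $B$ close enough to $B_\star$, both ratios exceed $1/2$ for $\xi<\xi_{\rm crit}-\epsilon$ and lie below it for $\xi>\xi_{\rm crit}+\epsilon$. The scalar limit never exceeds $1$, but the coupled limit exceeds any $N$ for $s<2/(1+\sqrt{1+12N^2})$. For example, it exceeds $2$ on the fraction $\xi<13/256$.

Let $\varepsilon=1-\sqrt{B/B_\star}$. The first relation in Eq.~\eqref{dbdry} gives $(X_d-X_\star)^2\simeq(1+\sqrt6/X_\star)\varepsilon$. Integrating the second along the two branches gives
\begin{equation}
1-\frac{q_{\rm N}}{\qmax}\simeq\frac{2}{3X_\star}\left(1+\frac{\sqrt6}{X_\star}\right)^{3/2}\varepsilon^{3/2}.
\end{equation}
Multiplying by $11/27$, we find that the normalized width of the strip vanishes as
\begin{equation}
1-q_{\rm crit}/\qmax\simeq1.317\,\varepsilon^{3/2}.
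\label{width}
\end{equation}

\subsection{Triple-root scaling and proof}

Take any sequence of black holes with $B\to B_\star$. It suffices to prove the limits along a subsequence, and we pass to subsequences without further comment. Write
\begin{equation}
f=\Gamma(r)(r-r_-)(r-r_+)(r_c-r),
\end{equation}
where $\Gamma$ is holomorphic near $r_\star$ and $\Gamma(r_\star)\to2/(3r_\star^3)$. Define
\begin{gather}
\delta=r_c-r_-,\quad d=r_c-r_+,\quad \tau=1-d/\delta,\nonumber\\
y=(r-r_+)/d,\quad \nu=\Gamma(r_+)\,d\,\delta .
\end{gather}
Then $\delta\to0$, and we may assume $\tau\to\tau_0\in[0,1]$. The lapse is $f=\nu d\,\hat f$, with
\begin{equation}
\hat f=y(1-y)[\tau+(1-\tau)y]\,h(y),
\label{fhat}
\end{equation}
where $h(0)=1$ and $h=1+O(d)$ on bounded complex sets. On $(0,1)$ we have $(\ln\hat f)''\le-8+o(1)$, so $\hat f$ has a single, uniformly nondegenerate maximum.

Let $x=\nu r_*$, with origin at that maximum, and $w=\omega/\nu=\sigma-i\gamma$. Then $\dd y/\dd x=\hat f$, and for $\ell\ge1$ Eq.~\eqref{master} becomes
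\begin{equation}
\psi_{xx}+(w^2-k^2\hat fA)\psi=0,\quad A=\frac UL,\quad k^2=\frac{L}{\Gamma(r_+)\delta}.
\label{scaled}
\end{equation}
The essential point is that $k\to\infty$ for every choice of $\ell\ge1$, so that even the dipole is semiclassical. The surface gravities are
\begin{equation}
\kappa_+=\frac{\nu\tau}{2},\qquad \kappa_-=\frac{\nu\tau}{2(1-\tau)}[1+O(\delta)].
\end{equation}

\emph{The matrix $A$.} It is holomorphic and bounded near $r_\star$, uniformly in $\ell$. At the ultracold point $g=2$, $c_\perp=1$ and $D=\Upsilon=L$. There $r_\star^2A$ has eigenvalues $1\pm\sqrt{2/L}$ in both coupled sectors with $\ell\ge2$. It equals $2$ for the coupled dipoles and $1$ for the scalar. After a constant rotation we may thus assume $A\to\diag(a_j)$ with $a_j>0$, uniformly on bounded sets of $y$.

The traceless part of $A$ is bounded on such sets by a constant times its norm at the maximum of $\hat f$. Indeed, its off-diagonal entry is comparable to $1/\ell$. The difference of the diagonal entries is $O(1/L)$ in the axial sector and $(c_\perp^2-1)/r^2+O(1/L)$ in the polar sector. Finally $c_\perp^2-1=O(\delta)$, while at the maximum Eqs.~\eqref{Ein} and \eqref{speed} give $c_\perp^2-1=-f''/(2\rho)\ge c\delta$. Together with the continuation in Appendix~\ref{appC}, this verifies the hypotheses of Lemma~\ref{Ltop} for the potential $\hat fA$.

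\emph{Modes with $\ell\ge1$.} Let $\lambda^2=-\hat f\hat f''/2$, evaluated at the maximum of the limiting cubic \eqref{fhat}. Lemma~\ref{Ltop} provides QNMs with $\gamma\to\lambda/2$. If $\tau_0=1$, then $\kappa_-/\nu\to\infty$, both ratios tend to zero, and the theorem holds.

Let $\tau_0<1$, and consider any QNMs with $\sigma\ge0$ and $-\Im\omega\le N\kappa_-$, so that $0\le\gamma\le C\tau$. Lemma~\ref{Llow} excludes $\sigma/k\to0$. Lemma~\ref{Ltop} then shows that $\sigma$ is comparable to $k$ and that $\liminf\gamma\ge\lambda/2$. In particular, no such modes exist when $\tau_0=0$. The ratio \eqref{beta} restricted to $\ell\ge1$ therefore tends to $\lambda(1-\tau_0)/\tau_0\in(0,\infty]$.

\emph{The scalar monopole.} By Lemma~\ref{Lmono}, its ratio is at least $1-\tau_0+o(1)$, with equality if $\tau_0<1/2$.

\emph{Evaluation.} Both limits are invariant under affine changes of $r$ and rescalings of $f$. We may therefore compute them for the cubic $2-4\xi+3Y-Y^3$, whose local extrema are $-4\xi$ and $4(1-\xi)$. Its parameter agrees with the $\xi$ defined above up to $O(\delta)$. To see this, note that $\partial_qf=X/(3r)>0$. Hence $f$ is a smooth positive multiple of $q-Q(r)$, where $Q$ has local extrema $\qmax$ and $q_{\rm N}$.

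The roots of the cubic are $Y_-=-1-s$ and
\begin{equation}
Y_{+,c}=\tfrac12\left[1+s\mp\sqrt{3(1-s)(3+s)}\right].
\end{equation}
Its inner surface gravity is $\frac32s(2+s)$, and its Lyapunov exponent is $(2+s)\sqrt{3(1-s)}$. Half their quotient, exponent over surface gravity, is $\beta_{\rm PS}$, and $1-\tau_0=(Y_c-Y_+)/(Y_c-Y_-)=\beta_{\rm NE}$. The ratio $\beta_{\rm PS}/\beta_{\rm NE}$ decreases with $s$. It is already below $1$ at $s=2/3$, where $\tau_0<1/2$, so the monopole does not matter for $\tau_0\ge1/2$. This proves Theorem~\ref{T2}.\hfill$\square$

\subsection{Comparison with earlier results}

The proof identifies the modes at the threshold \eqref{xicrit}. They have $\ell\ge1$, and $|\Re\omega/\Im\omega|$ is comparable to $k\to\infty$, so they are PS modes. The final dS segment reported in Ref.~\cite{Yan} therefore cannot persist up to the ultracold point. Equation~\eqref{width} applies only when the three horizons are close. It should not be compared with the data of Ref.~\cite{Yan} at $M^2\sqrt B=0.12$, where $r_c$ is still about twice $r_-$.

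For the scalar we used only analyticity, the triple root and $\partial_qf>0$. The scalar law thus holds for any family with these properties, including the modified fluids of Ref.~\cite{Zhang}. For RNdS, with $q$ the charge, Eq.~\eqref{U} applies with $c_\perp\equiv1$ and $g=4q^2/r^2$. The traceless part of $A$ is then comparable to $1/\ell$ in both sectors, so the proof covers gravitoelectromagnetic perturbations too. Near the ultracold point this proves the unbounded growth of $\beta$ found in Ref.~\cite{DRS} and fixes the position of the threshold.

\section{Conclusions}
\label{concl}

The test scalar does not predict the SCC phase diagram of the CDF black hole. For $M^2\sqrt B\le0.014$ the coupled system has $\bc<1/2$ all the way to extremality, and stable trapping closes its spectral gap throughout the scalar strip. Near the ultracold point the coupled system instead reaches arbitrarily large $\bc$, and the violating region fills $11/27$ of the allowed interval.

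These are statements about the linear ratio \eqref{beta}, and nonlinear backreaction remains open. The axial sector, and with it the coupled parts of Theorem~\ref{T1}(b) and Theorem~\ref{T2}, depends on the choice \eqref{Lag}. We have not determined $\bc$ along the middle of the extremal boundary, where the change from one behavior to the other takes place.

\appendix

\section{Quasinormal modes of the potential well}
\label{appA}

We fix a background as in Theorem~\ref{T1}(a) and let $\ell\to\infty$. The operator $H=-\partial_{r_*}^2+fU^+$ is self-adjoint on the real line.

\emph{Quasimode.} Let $E^2$ be the minimum of $W_{\rm m}$ on $[r_0,r_\times]$. On this interval the lowest eigenvalue of $fU^+/L$ is $W_{\rm m}+O(1/\ell)$. By the min--max principle, the Dirichlet ground state $\phi$ of $H$ has eigenvalue $\omega_0^2=L[E^2+o(1)]$. In fixed neighborhoods of the two ends, $fU^+-\omega_0^2\ge c\ell^2$. We use Agmon's identity
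\begin{equation*}
\|\partial_{r_*}(e^\vartheta\phi)\|^2+\langle e^\vartheta\phi,[fU^+-\omega_0^2-(\partial_{r_*}\vartheta)^2]e^\vartheta\phi\rangle=0,
\end{equation*}
with $\vartheta$ supported in these neighborhoods and rising toward the ends with slope a small multiple of $\ell$. It shows that $\phi$ is exponentially small in $H^1$ near the ends. After a cutoff, $\phi$ has compact support, unit norm and
\begin{equation}
\|(H-\omega_0^2)\phi\|\le e^{-2c_0\ell}
\label{quasi}
\end{equation}
for some $c_0>0$. We claim that a QNM lies within $\eta=e^{-c_0\ell}$ of $\omega_0$.

\emph{Jost solutions.} With $\kappa=\min(\kappa_+,\kappa_c)$ we have $\|fU^+\|\le C\ell^2e^{-2\kappa|r_*|}$. For $|\omega-\omega_0|<\kappa/2$, Volterra iteration gives matrix solutions $\Psi_\pm\sim e^{\pm i\omega r_*}$ as $r_*\to\pm\infty$. They are holomorphic in $\omega$ and, with their derivatives, are bounded by $e^{C\ell}$ on compact sets. Let $\mathcal N$ be the $4\times4$ matrix that sends $a=(a_-,a_+)$ to the difference of the Cauchy data of $\Psi_-a_-$ and $\Psi_+a_+$ at $r_*=0$. The QNMs are the zeros of $\det\mathcal N$. By Cramer's rule, the outgoing resolvent $R(\omega)$, cut off to a fixed compact set, has norm at most $e^{C\ell}/|\det\mathcal N|$.

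At $\omega_1=\omega_0+i\eta/4$, let $\psi=\Psi_\pm a_\pm$ for $\pm r_*>0$. Integration by parts gives
\begin{equation*}
\Im(\omega_1^2)\|\psi\|^2\le e^{C\ell}|a|\,|\mathcal Na| .
\end{equation*}
Moreover $\|\psi\|\ge c|a|$, because $\psi$ is close to a plane wave for $|r_*|\ge C\ln\ell$. Hence $|\det\mathcal N(\omega_1)|\ge e^{-C\ell}$.

\emph{Existence.} Suppose that $\det\mathcal N$ has no zero in $|\omega-\omega_0|<\eta$. Harnack's inequality for the positive harmonic function $C\ell-\ln|\det\mathcal N|$ bounds the cutoff resolvent by $e^{C\ell}$ on $|\omega-\omega_0|\le3\eta/4$. Consider the lower half-disk of radius $\eta/2$ centered at $\omega_0+i\eta/\ell$. On its diameter self-adjointness gives $\|R\|\le\ell/\eta$, and its arc has harmonic measure $O(1/\ell)$ at $\omega_0$. The logarithm of the norm is subharmonic, so the cutoff resolvent at $\omega_0$ has norm at most $C\ell/\eta$. But $\phi=R(\omega_0)(H-\omega_0^2)\phi$, and Eq.~\eqref{quasi} yields $1\le C\ell\eta$. This is false for large $\ell$, which proves the claim. Mode stability gives $\Im\omega\le0$.

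\emph{The Cauchy horizon.} Continue the mode into $r_-<r<r_+$, where $U^+$ is regular and positive for large $\ell$. It behaves as $ae^{-i\omega r_*}$ at $r_+$, with $a\neq0$, and as $be^{-i\omega r_*}+b'e^{i\omega r_*}$ at $r_-$. The vector $b$ multiplies the singular part. The energy
\begin{equation*}
\mathcal E=|\partial_{r_*}\psi|^2+\langle\psi,(\omega_0^2-fU^+)\psi\rangle
\end{equation*}
obeys $|\partial_{r_*}\mathcal E|\le C(|f|+\eta)\mathcal E$. Hence $|\psi|\le C|a|$ on $|r_*|\le\ell$, and the flux $\Im\langle\psi,\partial_{r_*}\psi\rangle$ changes there by $O(\ell^2\eta)|a|^2$. Beyond this interval the plane-wave forms are exponentially accurate. Thus $|b|^2-|b'|^2=[1+o(1)]|a|^2$, and $b\ne0$.

\section{Barrier-top modes of coupled channels}
\label{appB}

Consider a sequence of equations $\psi_{xx}+(w^2-k^2\mathcal V)\psi=0$ of the form \eqref{master}, with $k\to\infty$ and one or two channels. We assume the following.

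(i) The symmetric matrix $\mathcal V$ is real for real $x$ and holomorphic in $\Omega=\{|\Im x|<\theta_0(1+|\Re x|)\}$. It tends to zero at infinity in $\Omega$, uniformly along the sequence.

(ii) $\mathcal V\to v(x)\diag(a_j)$ uniformly in $\Omega$, with $a_j>0$. On the real axis $v>0$, $xv'<0$ for $x\ne0$, and $v''(0)<0$.

(iii) For two channels, the traceless part of $\mathcal V$ has norm $\Delta>0$ at $x=0$ and norm at most $C\Delta$ on a fixed disk about $0$.

Put $\lambda^2=-v''(0)/[2v(0)]$. On a fixed background these assumptions hold for the scalar and axial potentials, with $k^2=L$, $v=W_{\rm g}$, $\Delta$ of order $1/\ell$ and $\lambda=\lambda_{\rm ph}$. Assumption (i) holds there because, near each horizon $r_i$, $r$ is a holomorphic function of $e^{f'(r_i)r_*}$.

\begin{lemma}\label{Ltop}
There are QNMs $w=\sigma-i\gamma$ with $\gamma\to\lambda/2$. Conversely, any QNMs with $\gamma$ bounded and $\sigma\ge ck$ satisfy, along a subsequence, $\sigma^2/k^2\to a_jv(0)$ and $\gamma\to(n+\frac12)\lambda$ for some $j$ and some integer $n\ge0$.
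\end{lemma}

\begin{proof}
We work on the line $x=x_1+te^{i\theta}$, with $x_1\to0$ real and $\theta>0$ small, and put
\begin{equation}
P=-e^{-2i\theta}\partial_t^2+k^2\mathcal V .
\end{equation}
Let $|\arg w|<\theta$. Near each horizon the solutions are combinations of $e^{\pm iwx}$ times holomorphic functions of $r$, and only those with the QNM sign decay along the line. Thus $w$ is a QNM exactly when $w^2$ is an $L^2$ eigenvalue of $P$.

\emph{Step 1: away from the top.} Fix $E>0$ and set
\begin{equation}
Z_j(t)=e^{2i\theta}\left[a_jv(te^{i\theta})-E^2\right].
\end{equation}
For small $\theta$, $Z_j(t)\notin(-\infty,0]$ unless $t=0$ and $a_jv(0)=E^2$. Indeed, $Z_j=-\varrho\le0$ would imply $a_j\Im v=\varrho\sin2\theta\ge0$. For $|t|\ge T$, with $T$ large and independent of $\theta$, decay gives $\varrho\ge E^2/2$. Cauchy's estimate gives $a_j|\Im v|\le\frac14E^2\sin2\theta$ there, a contradiction. For $0<|t|\le T$, Taylor expansion in $\theta$ and (ii) give $\Im v<0$. At $t=0$ we need $\varrho=0$.

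Away from the exceptional point, the principal root $m_j=Z_j^{-1/2}$ has bounded derivative, and $\Re m_j$ and $\Re(m_jZ_j)$ are bounded below by a positive constant. Let $\zeta/k^2\to E^2$, so that
\begin{equation*}
e^{2i\theta}(P-\zeta)=-\partial_t^2+k^2[\diag Z_j+o(1)] .
\end{equation*}
Multiply the $j$th component by $m_j\varphi^2\bar\psi_j$, where the real cutoff $\varphi$ vanishes near any exceptional point. Integrating by parts and taking the real part, we get
\begin{equation}
\|\varphi\psi_t\|^2+k^2\|\varphi\psi\|^2\le C\|\varphi_t\psi\|^2+C\|\varphi\psi\|\,\|(P-\zeta)\psi\|.
\label{ell}
\end{equation}
With $\varphi=1$ this excludes QNMs with $\sigma/k\to E$ unless $E^2=a_jv(0)$ for some $j$. It also excludes $\sigma/k\to\infty$, on replacing $k$ by $|w|$ and $Z_j$ by $-e^{2i\theta}$.

\emph{Step 2: at the top.} By (iii), on a smaller fixed disk $\mathcal V$ is diagonalized by a holomorphic matrix that is bounded together with its inverse. Let $v_j$ be the eigenvalues, $x_j\to0$ their real critical points, and $H_j=k^2v_j(x_j)$. The difference $v_1-v_2$ is comparable to $\Delta$ and has derivative $O(\Delta)$. Hence $|H_1-H_2|\ge ck^2\Delta$ and $|x_1-x_2|\le C\Delta$, and therefore
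\begin{equation}
k^2|x_1-x_2|^2=o(|H_1-H_2|).
\label{sep}
\end{equation}

Suppose that $\zeta/k^2\to E^2$, $\Im\zeta=O(k)$, $\|\psi\|=1$ and $\|(P-\zeta)\psi\|=o(k)$. Let the line pass through the critical point $x_1$ of a branch with $|H_1-\Re\zeta|\le|H_2-\Re\zeta|+Ck$. We show that, for some $j$ and $n$,
\begin{equation}
(\zeta-H_j)/k\to-i(2n+1)E\lambda .
\label{osc}
\end{equation}

By Eq.~\eqref{ell}, $k\psi$ and $\psi_t$ are bounded in $L^2$ away from $t=0$. We may thus cut $\psi$ off to a small fixed interval and diagonalize. The new components satisfy
\begin{equation*}
(-e^{-2i\theta}\partial_t^2+k^2v_j-\zeta)\psi_j=e_j,\quad \|e_j\|\le o(k)+C\|\psi_t\| .
\end{equation*}
With $\epsilon_j=|x_j-x_1|$, on this interval
\begin{equation*}
-\Im v_j\ge ct^2-C\epsilon_j^2,\qquad |v_j-v_j(x_j)|\le C(t^2+\epsilon_j^2).
\end{equation*}
Pair the equation with $\psi_j$, and take first the imaginary and then the real part. This gives
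\begin{multline*}
\|\partial_t\psi_j\|^2+k^2\|t\psi_j\|^2+|H_j-\Re\zeta|\,\|\psi_j\|^2\\
\le C(k+k^2\epsilon_j^2)\|\psi_j\|^2+C\|e_j\|\,\|\psi_j\| .
\end{multline*}
Equation~\eqref{sep} and the choice of $x_1$ give $k^2\epsilon_j^2=o(|H_j-\Re\zeta|+k)$, so this term can be absorbed. Summing over $j$ shows that $\|\psi_t\|^2=O(k)$, that $\|e_j\|=o(k)$, and that the left-hand side is $O(k)$.

For a component whose norm stays away from zero, it follows that $\zeta-H_j=O(k)$ and $k\epsilon_j^2\to0$. In the variable $\hat t=k^{1/2}t$ the normalized component is bounded in $H^1$ and in $L^2(\hat t^{\,2}\dd\hat t\,)$. It therefore converges in $L^2$ to an eigenfunction of
\begin{equation*}
-e^{-2i\theta}\partial_{\hat t}^2-e^{2i\theta}E^2\lambda^2\hat t^{\,2}.
\end{equation*}
The eigenvalues of this rotated oscillator are $-i(2n+1)E\lambda$, which proves Eq.~\eqref{osc}. Taking $\zeta=w^2$ gives the converse statement of the lemma.

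\emph{Step 3: existence.} Fix a branch, call it the first, and put $E^2=\lim H_1/k^2$ and $\zeta_0=H_1-ikE\lambda$. The cut-off oscillator ground state in this branch is a normalized function with $\|(P-\zeta_0)\psi\|=o(k)$. Choose an arbitrarily small $\eta>0$ such that the circle $|\zeta-\zeta_0|=\eta k$ avoids the limits \eqref{osc}. The essential spectrum of $P$ is $e^{-2i\theta}[0,\infty)$, so Step 2 gives $\|(P-\zeta)^{-1}\|\le C/k$ on the circle. If there were no eigenvalue inside, the maximum principle would give the same bound at $\zeta_0$, a contradiction. The enclosed eigenvalue is a QNM with $\gamma=\lambda/2+O(\eta)$.
\end{proof}

\emph{Half-line variant.} Suppose that (i) and the convergence in (ii) hold only on the left half of $\Omega$ and near $0$, that $v'>0$ for $x\le0$, and that $a_jv(0)>E^2$ for all $j$. Step 1 then applies on $t\le0$, with $x_1=0$ and no exceptional point. Rescale each $m_j$ by a positive constant so that $m_j(0)=e^{-i\theta}$, and keep the boundary term. For $w^2/k^2\to E^2$, every nonzero solution that decays as $t\to-\infty$ satisfies
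\begin{equation}
\Re\langle\psi,\psi_x\rangle>0\quad\text{at }x=0 .
\label{half}
\end{equation}

\section{Low frequencies near the ultracold point}
\label{appC}

\subsection{Continuation to the horizons}

We need bounds that remain uniform as $\tau\to0$. For small $y_1>0$ put
\begin{gather*}
\Lambda=\tau+(1-\tau)y_1,\qquad \varrho=\tau/\Lambda,\\
\hat y=y/y_1,\qquad \hat x=\Lambda[x-x(y_1)] .
\end{gather*}
Then $\dd\hat y/\dd\hat x=\hat y[\varrho+(1-\varrho)\hat y][1+O(y_1)]$ for $|\hat y|\le2$. Define $Y$ by $1/\hat y=1+(e^{-\varrho Y}-1)/\varrho$. It satisfies $\dd Y/\dd\hat x=1+O(y_1)$, and $|\hat y|\le1/(1+|\Re Y|)$ when $\Re Y\le0$. Integrating along rays shows that $\hat y$ is holomorphic in the sector $|\arg(-\hat x)|\le\pi/4$, with
\begin{equation}
|\hat y|\le(1+|\hat x|/3)^{-1}.
\label{flow}
\end{equation}
The same argument applies at $r_c$, with $y$ replaced by $1-y$, $x$ by $-x$ and $\tau$ by $1$. Taking $y_1$ fixed proves assumption (i) of Appendix~\ref{appB} for $\mathcal V=\hat fA$. Assumption (ii) then follows from the convergence and log-concavity of $\hat f$.

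\subsection{Multipoles $\ell\ge1$}

\begin{lemma}\label{Llow}
Equation~\eqref{scaled} has no sequence of QNMs with $\sigma\ge0$, $0\le\gamma\le C\tau$ and $|w|/k\to0$.
\end{lemma}

\begin{proof}
Put $K=2/\min a_j$ and $J=\Re\langle\psi,\psi_x\rangle$. We find a point $y_1\to0$ at which $k^2\hat f\ge K|w|^2$ and $J>0$. The same construction at $r_c$, with $\tau$ replaced by $1$, gives a point near $y=1$ at which $k^2\hat f\ge K|w|^2$ and $J<0$. Between these points log-concavity gives $k^2\hat fA\ge|w|^2$. Hence
\begin{equation*}
J_x=|\psi_x|^2+\langle\psi,(k^2\hat fA-\Re w^2)\psi\rangle\ge0,
\end{equation*}
which is a contradiction. To find $y_1$ we distinguish two cases.

If $|w|/\tau\to\infty$, then $w/|w|\to1$. Define $y_1$ by $k^2\hat f(y_1)=K|w|^2$, so that $y_1\le C|w|/k\to0$. In the variable $\hat x$ the equation has large parameter $|w|/\Lambda\to\infty$, potential $KA\hat f/\hat f(y_1)$ and limiting energy $E=1$. By Eq.~\eqref{flow} this potential decays uniformly, and its limit has positive derivative on $\hat x\le0$. Equation~\eqref{half} gives $J>0$.

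If $|w|/\tau$ is bounded, let $-2iw/\tau\to\varsigma$. Set $y=\tau\hat y/k^2$ and $\psi=e^{-iwx}u$, and normalize $u$ by $\max_{|\hat y|=1}|u|=1$. The functions $u$ are holomorphic and, by the equation, bounded on every fixed disk. They converge to a nonzero entire solution of
\begin{equation*}
(\hat yu_j')'+\varsigma u_j'=a_ju_j .
\end{equation*}
Its power series shows that each $u_j$ is a multiple of $\hat y^{-\varsigma/2}I_\varsigma(2\sqrt{a_j\hat y})$, also when $\varsigma$ is a negative integer. The Bessel function grows exponentially, so $J>0$ at a sufficiently large fixed $\hat y$. There $k^2\hat f\simeq\tau^2\hat y\ge K|w|^2$, as required.
\end{proof}

\subsection{The scalar monopole}

\begin{lemma}\label{Lmono}
Every nonzero $\ell=0$ QNM has $-\Im\omega\ge\kappa_+[1-O(d)]$. If $\tau\le1/2$, there is one with $\omega=-i\kappa_+[1+O(d)]$.
\end{lemma}

\begin{proof}
Let $\Phi=\psi/r$, $b=r_x/r$ and $p_\pm=re^{\mp iwx}(\Phi_x\pm iw\Phi)$. The monopole equation becomes
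\begin{equation}
\partial_xp_\pm=-b\,e^{\mp2iwx}p_\mp,\qquad 0\le b\,\dd x\le\frac{d}{r_+}\dd y .
\label{ZS}
\end{equation}
Put $\tau'=\tau\min_{[0,1]}h$, so that $\hat f\ge\tau'y(1-y)$, and let $\varrho=2\gamma/\tau'<1$. For a QNM, $p_-$ is bounded, $p_+\to0$ at $r_+$ and $p_-\to0$ at $r_c$. For $x'<x$ we have $e^{2\gamma(x-x')}\le[y'(1-y)]^{-\varrho}$. Integrating Eq.~\eqref{ZS} twice gives
\begin{equation*}
\sup|p_-|\le\frac{d^2}{r_+^2(1-\varrho)^2}\sup|p_-| .
\end{equation*}
If $\varrho<1-d/r_+$, both $p_\pm$ vanish, so $w=0$. This proves the first statement.

For the second, let $\varsigma=-2iw/\tau$ range over $|\varsigma+1|\le1/2$, and move the origin of $x$ to $y=\tau/4$. Then $2\gamma\le3/4$, and Eq.~\eqref{fhat} gives $e^{2\gamma x}\le C(1-y)^{-4/5}$ for $x\ge0$. Iterating Eq.~\eqref{ZS} from $r_c$, we find that the outgoing solution has $(p_+,p_-)=(1,0)+O(d)$ at $x=0$.

The ingoing solution is $\Phi=e^{-iwx}u$, where
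\begin{equation*}
(r^2\hat fu_y)_y+\tau\varsigma\,r(ru)_y=0 .
\end{equation*}
The normalization $u(0)=1+\varsigma$ makes its Frobenius series holomorphic in $\varsigma$. It gives $u_y(0)=-\varsigma d/r_+\ne0$, so $u$ never vanishes identically. In the variable $y/\tau$ the equation is an $O(d)$ perturbation of one with constant solutions, and its other singular points have modulus at least $1$. Hence $u=1+\varsigma+O(d)$ on $|y|\le\tau/3$. At $x=0$ this solution has
\begin{equation*}
(p_+,p_-)=\tau r\left[(0,\varsigma(1+\varsigma))+O(d)\right].
\end{equation*}
The matching determinant is thus proportional to $\varsigma(1+\varsigma)+O(d)$. By Rouch\'e's theorem it vanishes at some $\varsigma=-1+O(d)$.
\end{proof}

\end{document}
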